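\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}

\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\tr}{tr}
\newcommand{\kf}{\Bbbk}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ot}{\otimes}

\title[Orbit sums and products in Hochschild cohomology]
{Orbit sums and products in the Hochschild cohomology
of group crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Witherspoon's formula for the cup product
in the Hochschild cohomology of a crossed product by a finite group.
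The Hochschild complex is the ring of invariants of a complex with a
group-graded product. In that complex the formula is the elementary rule
for multiplying two orbit sums, and it is an equality of cochains.
The argument is valid in every characteristic and allows noncentral
cocycles. The same count of orbits gives the companion formula for
tensor products of modules over a cocentral abelian extension of
Hopf algebras.
\end{abstract}

\maketitle

\section{Introduction}

The product of two class sums in a finite group algebra $\kf G$ is
computed by sorting pairs of group elements into orbits under
conjugation. The center of $\kf G$ is $\HH^0(\kf G)$, and a similar
formula for the whole ring $\HH^*(\kf G)$ was conjectured by Cibils and
Solotar \cite{CS} and proved by Siegel and Witherspoon \cite{SW}.
Bouc placed it in the setting of Green functors \cite{Bouc}.
Witherspoon then extended it to the crossed product $R=S\#_\sigma G$ of
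an algebra $S$ with $G$ \cite[Thm.\ 3.14]{W}, and found a parallel
formula in the Grothendieck ring of an abelian extension of Hopf algebras
\cite[Thm.\ 4.8]{W}.\footnote{Numbers in references to \cite{W} are those
of the preprint dated October 23, 2002.}

The proof in \cite{W} takes place in cohomology. It decomposes $\HH^*(R)$
additively by means of the Eckmann--Shapiro Lemma and an isomorphism
between induced and coinduced modules. It then uses the Frobenius and
Mackey properties, each twice, and five groups of compatibility relations.
The result is a sum over conjugacy classes and two sets of double cosets,
most of whose terms are finally shown to vanish.

In this paper we show that the class sum computation already proves the
formula, provided that it is done before passing to cohomology.
In Section 2 we carry out that computation in any complex $E$ having a
$G$-graded product and a compatible group action. In Section 3 we write
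down such a complex whose invariants are the Hochschild cochains of $R$.
The additive decomposition then says that an invariant element is determined
by one component from each conjugacy class. Restriction maps become
inclusions, and the product formula (Theorem \ref{main}) is the
distributive law followed by one decomposition into orbits. None of the
steps listed in the previous paragraph is needed for the splitting into
conjugacy classes or for the product. The two lemmas of Section 3 only
construct the Ext groups and cup products that appear in the statement,
and we prove them in full.

The ingredients have a history. The rule for multiplying orbit sums is a
basic identity in Green's theory of $G$-algebras \cite{Green},
\cite[\S11]{Thevenaz}. The algebras $\Delta(H)$ and the resolution $P$ of
Section 3 are taken from \cite{W}. Group and Hopf actions on cochains
have been used to study cup products on smash products by Shepler and
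Witherspoon \cite{ShW} and by Negron \cite{Negron}; see also
\cite{ABU,BW}. The construction closest to ours is that of Liu, Ren and
Wang \cite[\S\S3--4]{LRW} for Hopf--Galois extensions. They identify the
invariant cochains as we do in (\ref{fixed}), and multiply cochains by
means of an equivariant diagonal map. They then assume semisimplicity in
order to exchange invariants with cohomology, an exchange that we never make.
For group algebras, Liu and Zhou \cite{LZ} obtained a product formula on
cochains from explicit comparison maps, and Liu, Wang and Zhou \cite{LWZ}
derived the Tate--Hochschild version from Green functors.
Our contribution is the observation that a single graded complex carries
all the maps in Witherspoon's formula and reduces it to Green's identity.

In Section 4 we apply the same orbit decomposition to modules, and recover
\cite[Thm.\ 4.8]{W} over any field without Clifford theory or a count of
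dimensions. This is the familiar argument for Mackey's tensor product
theorem. Fusion rules in the more general setting of equivariantizations
of fusion categories are due to Burciu and Natale \cite{BN}.

\section{Orbit sum constructions}

Let a finite group $L$ act by automorphisms $g\mapsto{}^xg$ on a finite
group $G$, and write $L_g$ for the stabilizer of $g$. Fix representatives
$g_1,\ldots,g_t$ of the orbits, and put $L_i:=L_{g_i}$.

Let $E$ be a cochain complex over a field $\kf$, equipped with a bilinear
product that adds cohomological degrees. Assume the following:
\begin{itemize}
\item[(E1)] (grading) $E=\bigoplus_{g\in G}E_g$ as complexes, and
$E_gE_h\subseteq E_{gh}$;
\item[(E2)] (action) $L$ acts on $E$ by chain maps, with
${}^xE_g=E_{{}^xg}$ and ${}^x(ab)={}^xa\,{}^xb$;
\item[(E3)] (Leibniz rule) $d(ab)=(da)b+(-1)^ma(db)$ for each
$m$-cochain $a$.
\end{itemize}
For subgroups $K\leq H$ of $L$, the orbit sum, or trace,
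$$\tr^H_K:E^K\rightarrow E^H,\qquad a\mapsto\sum_{z\in H/K}{}^za,$$
is a chain map between the subcomplexes of invariants. Clearly
$\tr^L_H\tr^H_K=\tr^L_K$.

Given $i$ and $j$, let $D$ be a set of representatives for
$L_i\backslash L/L_j$. For each $x\in D$, choose $k=k(x)$ and
$y=y(x)\in L$, and define $W=W(x)$, so that
\begin{equation}\label{kyW}
{}^yg_i\,{}^{yx}g_j=g_k,\qquad W:={}^yL_i\cap{}^{yx}L_j .
\end{equation}
The group $W$ fixes both factors of $g_k$, so $W\leq L_k$.

\begin{thm}\label{orbit}
\begin{itemize}
\item[{\rm (i)}] The maps $\tr^L_{L_i}$ give an isomorphism of complexes
$\bigoplus_iE_{g_i}^{L_i}\rightarrow E^L$. Its inverse sends $a$ to its
components $(a_{g_i})_i$.
\item[{\rm (ii)}] If $a\in E_{g_i}^{L_i}$ and $b\in E_{g_j}^{L_j}$, then
${}^ya\,{}^{yx}b\in E_{g_k}^W$ for each $x\in D$, and
$$\tr^L_{L_i}(a)\,\tr^L_{L_j}(b)=
\sum_{x\in D}\tr^L_{L_k}\tr^{L_k}_W\bigl({}^ya\,{}^{yx}b\bigr).$$
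\end{itemize}
\end{thm}

\begin{proof}
(i) An element $a=\sum_ga_g$ is invariant exactly when
$a_{{}^zg}={}^za_g$ for all $z$ and $g$. This says that each $a_{g_i}$ is
fixed by $L_i$ and that $a=\sum_i\tr^L_{L_i}(a_{g_i})$.

(ii) The first assertion follows from (E1) and (E2). The left side of the
formula is the sum of ${}^ua\,{}^vb$ over all pairs $(uL_i,vL_j)$ of
cosets. The $L$-orbits of such pairs are represented by $(L_i,xL_j)$ for
$x\in D$, and so also by $(yL_i,yxL_j)$. The latter pair has stabilizer
$W$. By (E2), its orbit contributes $\tr^L_W({}^ya\,{}^{yx}b)$.
\end{proof}

The product that Witherspoon defines in \cite[Thm.\ 2.2(ii)]{W} arises
in the same way. Put $A(g):=\coh^*(E_g^{L_g})$ and $A:=\bigoplus_gA(g)$.
Then $L$ acts on $A$, with $L_g$ acting trivially on $A(g)$. By (E3) there
are products
$$m_{g,h}:A(g)\times A(h)\rightarrow A(gh),\qquad
([a],[b])\mapsto\bigl[\tr^{L_{gh}}_{L_g\cap L_h}(ab)\bigr].$$

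\begin{cor}\label{ring}
The map $[a]\mapsto([a_g])_g$ is an isomorphism
$\coh^*(E^L)\rightarrow A^L$. It carries the product of $\coh^*(E^L)$ to
$$(\alpha\cdot\beta)_g=\sum_{(h,h')}m_{h,h'}(\alpha_h,\beta_{h'}),$$
where $(h,h')$ runs over representatives of the $L_g$-orbits of pairs
with $hh'=g$.
\end{cor}

\begin{proof}
Taking components identifies both $\coh^*(E^L)$ and $A^L$ with
$\bigoplus_iA(g_i)$. If $a,b\in E^L$, then
$(ab)_g=\sum_{hh'=g}a_hb_{h'}$, and the $L_g$-orbit of $(h,h')$
contributes $\tr^{L_g}_{L_h\cap L_{h'}}(a_hb_{h'})$ to this sum.
\end{proof}

In \cite[Thm.\ 2.2(ii)]{W} the associative law for this product, written
out in components, is a hypothesis, called (H4$'$). In the present setting
it is inherited from $E^L$ whenever that ring is associative.

\begin{ex} (Class sums.)
Take $E=\kf G$ in cohomological degree $0$, with $E_g=\kf g$, and let
$L=G$ act by conjugation. Theorem \ref{orbit} gives the class sum basis of
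the center of $\kf G$ and its multiplication table.
\end{ex}

\begin{ex} (Group cohomology.)
Let the $n$-cochains of $E$ be all functions $L^{n+1}\rightarrow\kf G$,
with the homogeneous differential, the Alexander--Whitney product, and the
action $({}^xf)(z)={}^x(f(x^{-1}z))$. Let $E_g$ consist of the functions
with values in $\kf g$. Then $E^L$ computes $\coh^*(L,\kf G)$, and
$A(g)=\coh^*(L_g,\kf)$. Theorem \ref{orbit} becomes the formula of
\cite[Thm.\ 5.1]{SW}.
\end{ex}

\section{Cup products for group crossed products}

In this section we prove the product formula (Theorem \ref{main}) by
constructing a complex to which Theorem \ref{orbit} applies. Here $L=G$
acts on $G$ by conjugation, so $L_g$ is the centralizer $C(g)$.
We abbreviate $C(g_i)$ to $C_i$.

Let $R=\bigoplus_{g\in G}R_g$ be a $G$-graded $\kf$-algebra in which every
$R_g$ contains a unit, and let $S:=R_1$. The crossed product
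$S\#_\sigma G$ of \cite{W} is such an algebra, with $R_g=S\overline g$.
We make no assumption on $\dim S$ or on the characteristic of $\kf$, and
the cocycle need not be central. Two units of the same degree differ by a
unit of $S$. For $H\leq G$, define subalgebras
$$R_H:=\bigoplus_{h\in H}R_h\subseteq R,\qquad
\Delta(H):=\bigoplus_{h\in H}R_h\ot R_{h^{-1}}\subseteq R^e=R\ot R^{op},$$
and let $\Delta:=\Delta(G)$. The algebra $\Delta(H)$ is generated by $S^e$
and the elements $u\ot u^{-1}$, where $u$ is a homogeneous unit of $R_H$.
It acts on $S$ and on $R$, and also on $R_g$ if $H\leq C(g)$.

Grade the tensor powers of $R$ by
$|r_0\ot\cdots\ot r_l|=|r_0|\cdots|r_l|\in G$, and put
$$\delta(r_0\ot\cdots\ot r_l):=\sum_{i=0}^{l-1}(-1)^i\,
r_0\ot\cdots\ot r_ir_{i+1}\ot\cdots\ot r_l .$$
The bar resolution $B\rightarrow R$ has terms $B_n=R^{\ot(n+2)}$ and
differential $\delta$, and $\Hom_{R^e}(B,R)$ computes $\HH^*(R)$.
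Let $P\subseteq B$ be the component of degree $1\in G$.

\begin{lem}\label{resolution}
For every $H\leq G$, the complex $P$ is a free $\Delta(H)$-resolution of
$S$. For every $R$-bimodule $M$, restriction is an isomorphism of complexes
$\Hom_{R^e}(B,M)\rightarrow\Hom_\Delta(P,M)$.
\end{lem}

\begin{proof}
The augmented complex $P\rightarrow S$ is a homogeneous component of the
exact complex $B\rightarrow R$, so it is exact. Let $w$ run over a
homogeneous basis of $R^{\ot n}$ and $g$ over representatives of the
cosets $Hg$. For each pair choose units $u$ and $v$ of degrees $g$ and
$g|w|$. Acting on $u\ot w\ot v^{-1}$ maps $R_h\ot R_{h^{-1}}$ bijectively
onto $R_{hg}\ot w\ot R_{(hg|w|)^{-1}}$, and $P_n$ is the direct sum of these
spaces. So the elements $u\ot w\ot v^{-1}$ form a $\Delta(H)$-basis of
$P_n$. When $H=G$ there is one for each $w$, and they also form an
$R^e$-basis of $B_n$. This gives the second statement.
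\end{proof}

Applied to $R_H$, the lemma identifies $\Ext^*_{\Delta(H)}(S,R)$ with
$\HH^*(R_H,R)$. The cup product on $\Ext^*_{\Delta(H)}(S,R)$ is
the Hochschild cup product \cite{Ger} under this identification. For an
$m$-cochain $F$ and an $n$-cochain $F'$ on the bar resolution of $R_H$,
it is given by
\begin{equation}\label{hochschild}
(F\smile F')(p\ot q)=F(p\ot1)\,F'(1\ot q),
\end{equation}
where $p$ has $m+1$ tensor factors and $q$ has $n+1$.

We now define the complex. Let
$$E:=\Hom_{S^e}(P,R),\qquad E_g:=\Hom_{S^e}(P,R_g),\qquad df:=f\circ\delta .$$
For $x\in G$ and $f\in E$, put
\begin{equation}\label{action}
({}^xf)(p):=u\,f(u^{-1}pu)\,u^{-1},\qquad u\text{ a unit of degree }x .
\end{equation}
For an $m$-cochain $f$, an $n$-cochain $f'$, and $p\ot q\in P_{m+n}$ with
$p\in R^{\ot(m+1)}$ and $q\in R^{\ot(n+1)}$ homogeneous, put
\begin{equation}\label{cup}
(f\smile f')(p\ot q):=f(p\ot u^{-1})\,f'(u\ot q),\qquad
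u\text{ a unit of degree }|p| .
\end{equation}
Since $f$ and $f'$ are $S$-bimodule maps, neither formula depends on the
choice of $u$, and each defines an $S$-bimodule map.

Formula (\ref{action}) is an action of $G$ by chain maps. A cochain is
fixed by $x$ exactly when it commutes with $u\ot u^{-1}$, so
\begin{equation}\label{fixed}
E^H=\Hom_{\Delta(H)}(P,R),\qquad
E_g^H=\Hom_{\Delta(H)}(P,R_g)\quad\text{if }H\leq C(g).
\end{equation}
By Lemma \ref{resolution} these complexes compute
$\Ext^*_{\Delta(H)}(S,R)$ and $\Ext^*_{\Delta(H)}(S,R_g)$.

\begin{lem}\label{complex}
The complex $E$ satisfies {\rm (E1)--(E3)}. For every $H\leq G$, the
product {\rm (\ref{cup})} on $E^H$ induces the cup product on
$\Ext^*_{\Delta(H)}(S,R)$.
\end{lem}

\begin{proof}
Property (E1) and the equality ${}^xE_g=E_{xgx^{-1}}$ come from the
grading of $R$. If $v$ is a unit of degree $x$ and $u$ is a unit of degree
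$|p|$, then $v^{-1}u$ is a unit of degree $|v^{-1}p|$. Hence
$$({}^xf\smile{}^xf')(p\ot q)
=v\,f(v^{-1}p\ot u^{-1}v)\,f'(v^{-1}u\ot qv)\,v^{-1}
=\bigl({}^x(f\smile f')\bigr)(p\ot q),$$
which proves (E2).

For (E3), take $p\ot r\ot q\in P_{m+n+1}$ with $p\in R^{\ot(m+1)}$,
$r\in R$ and $q\in R^{\ot(n+1)}$ homogeneous. Let $u$ and $v$ be units of
degrees $|p|$ and $|p||r|$, and put
$$s:=urv^{-1}\in S,\qquad \lambda:=f(p\ot u^{-1}),\qquad
\mu:=f'(v\ot q).$$
Then $f(p\ot rv^{-1})=\lambda s$ and $f'(ur\ot q)=s\mu$. Moreover
$$\delta(p\ot r\ot q)=\delta(p\ot r)\ot q-(-1)^m\,p\ot\delta(r\ot q).$$
Evaluating at $p\ot r\ot q$ therefore gives
\begin{align*}
d(f\smile f')&\ \longmapsto\ f\bigl(\delta(p\ot r)\ot v^{-1}\bigr)\,\mu
  -(-1)^m\lambda\,f'\bigl(u\ot\delta(r\ot q)\bigr),\\
df\smile f'&\ \longmapsto\ f\bigl(\delta(p\ot r)\ot v^{-1}\bigr)\,\mu
  -(-1)^m\lambda s\mu,\\
f\smile df'&\ \longmapsto\ \lambda s\mu
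  -\lambda\,f'\bigl(u\ot\delta(r\ot q)\bigr).
\end{align*}
The first line is the second plus $(-1)^m$ times the third.

Finally, let $P(H)\subseteq P$ be the resolution built from $R_H$ in place
of $R$. The inclusion is a comparison map between free
$\Delta(H)$-resolutions of $S$. By Lemma \ref{resolution} for $R_H$,
the restrictions of $f,f'\in E^H$ to $P(H)$ extend uniquely to Hochschild
cochains $F,F'$ of $R_H$. For $p\ot q\in P(H)$ the unit $u$ lies in $R_H$,
so (\ref{cup}) equals $F(p\ot1)u^{-1}uF'(1\ot q)$. This is
(\ref{hochschild}).
\end{proof}

The product formula involves five kinds of maps between the Ext groups
computed by (\ref{fixed}). They are defined in \cite[\S3]{W} on cochains,
and for the resolution $P$ the definitions read as follows.
\begin{itemize}
\item Restriction $\res^H_K$ is induced by the inclusion
$E^H\subseteq E^K$.
\item Corestriction $\cores^H_K$ is induced by $\tr^H_K$.
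\item Conjugation $x^*$ is induced by $f\mapsto{}^xf$. (The twists by $x$
of $P$, $R$ and $R_g$ are identified with $P$, $R$ and $R_{xgx^{-1}}$ through
conjugation by a unit of degree $x$.)
\item The maps $\theta_g^*$ and $\pi_g^*$ are induced by the inclusion
$E_g\rightarrow E$ and the projection $E\rightarrow E_g$.
\end{itemize}
Put $\gamma_i:=\cores^G_{C_i}\circ\,\theta_{g_i}^*$.

\begin{thm}[Witherspoon]\label{main}
The maps $\gamma_i$ give an isomorphism
$$\bigoplus_{i=1}^t\Ext^*_{\Delta(C_i)}(S,R_{g_i})
\stackrel{\sim}{\longrightarrow}\Ext^*_\Delta(S,R)\cong\HH^*(R),$$
with inverse $\zeta\mapsto(\pi_{g_i}^*\res^G_{C_i}\zeta)_i$.
For $\alpha\in\Ext^*_{\Delta(C_i)}(S,R_{g_i})$ and
$\beta\in\Ext^*_{\Delta(C_j)}(S,R_{g_j})$, the cup product
$\gamma_i(\alpha)\smile\gamma_j(\beta)$ equals
$$\sum_{x\in D}\gamma_k\Bigl(\cores^{C_k}_W\pi_{g_k}^*\bigl(
\theta^*_{{}^yg_i}\res^{{}^yC_i}_Wy^*\alpha\ \smile\
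\theta^*_{{}^{yx}g_j}\res^{{}^{yx}C_j}_W(yx)^*\beta\bigr)\Bigr).$$
Here $D$ represents $C_i\backslash G/C_j$, the index $k=k(x)$ and the
element $y=y(x)$ satisfy ${}^yg_i\,{}^{yx}g_j=g_k$, and
$W={}^yC_i\cap{}^{yx}C_j$.
\end{thm}

\begin{proof}
By Lemma \ref{complex}, Theorem \ref{orbit} applies to $E$.
Part (i) gives the isomorphism and its inverse on taking cohomology.
Represent $\alpha$ and $\beta$ by cocycles $a\in E_{g_i}^{C_i}$ and
$b\in E_{g_j}^{C_j}$. As $\res$ and $\theta^*$ are induced by inclusions,
the inner cup product is represented by ${}^ya\smile{}^{yx}b$. This cocycle
lies in $E_{g_k}$, so the projection onto $E_{g_k}$ leaves it unchanged.
The term indexed by $x$ is thus represented by
$\tr^G_{C_k}\tr^{C_k}_W({}^ya\smile{}^{yx}b)$. By part (ii), these cocycles
add up to $\tr^G_{C_i}(a)\smile\tr^G_{C_j}(b)$, which represents
$\gamma_i(\alpha)\smile\gamma_j(\beta)$.
\end{proof}

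Corollary \ref{ring} applies to $E$ as well. It identifies $\HH^*(R)$ with
the ring $A^G$, where $A(g)=\Ext^*_{\Delta(C(g))}(S,R_g)$. This is the
description of $\HH^*(R)$ that concludes \cite[\S3]{W}.

\section{Tensor products for abelian extensions of Hopf algebras}

In this section we repeat the proof of Theorem \ref{orbit} with direct
sums of modules in place of sums of cochains. We return to an arbitrary
action of $L$ on $G$, and $\kf$ is still any field.

Let $\cH=(\kf G)^*\#^\tau_\sigma L$ be a cocentral abelian extension as in
\cite[\S4]{W}. It is a (quasi) Hopf algebra with basis $p_g\overline x$
($g\in G$, $x\in L$), whose product and coproduct are
$$(p_g\overline x)(p_h\overline y)=
\delta_{g,{}^xh}\,\sigma_g(x,y)\,p_g\overline{xy},\qquad
p_g\overline x\ \longmapsto\sum_{hh'=g}\tau_{h,h'}(x)\,
p_h\overline x\ot p_{h'}\overline x .$$
The scalars $\sigma_g(x,y)$ and $\tau_{h,h'}(x)$ are nonzero, and equal $1$
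when an argument from $L$ is $1$. The elements
$\overline x=\sum_gp_g\overline x$ are units.

For $K\leq L$, let $\cH_K:=\bigoplus_{x\in K}(\kf G)^*\overline x$.
If $K\leq L_g$, then $p_g$ is a central idempotent of $\cH_K$, and
$p_g\cH_K$ is the twisted group algebra $\kf_{\sigma_g}K$. We may therefore
regard $\kf_{\sigma_g}K$-modules as the $\cH_K$-modules on which $p_g$ is
the identity. For a $\kf_{\sigma_g}L_g$-module $V$, put
$$\widehat V:=\cH\ot_{\cH_{L_g}}V=\bigoplus_{x\in L/L_g}{}^xV,
\qquad {}^xV:=\overline x\ot V=p_{{}^xg}\widehat V .$$
The following standard fact replaces Theorem \ref{orbit}(i).

\begin{lem}\label{induced}
Let an $\cH$-module $M$ be a direct sum of $(\kf G)^*$-submodules
$M_\omega$ indexed by a transitive $L$-set, with
$\overline xM_\omega=M_{x\omega}$. If $K$ is the stabilizer of $\omega$,
then $M\cong\cH\ot_{\cH_K}M_\omega$.
\end{lem}

\begin{proof}
We have $\cH=\bigoplus_{x\in L/K}\overline x\,\cH_K$, and the action map
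sends $\overline x\ot M_\omega$ bijectively onto $M_{x\omega}$.
\end{proof}

Any $\cH$-module $M$ is the direct sum of the spaces $p_gM$, so the lemma
gives $M\cong\bigoplus_i\widehat{p_{g_i}M}$. Thus
$M\mapsto(p_{g_i}M)_i$ and $(V_i)_i\mapsto\bigoplus_i\widehat{V_i}$ are
inverse equivalences between $\cH$-modules and families of
$\kf_{\sigma_{g_i}}L_i$-modules. This recovers the classification of simple
modules in \cite{KMM} and \cite[Prop.\ 4.4]{W}.

\begin{thm}[Witherspoon]\label{tensor}
Let $V$ be a $\kf_{\sigma_{g_i}}L_i$-module and $V'$ a
$\kf_{\sigma_{g_j}}L_j$-module, and let $D$ represent
$L_i\backslash L/L_j$. Then
$$\widehat V\ot\widehat{V'}\cong\bigoplus_{x\in D}\widehat{U(x)},\qquad
U(x):=\kf_{\sigma_g}L_g\ot_{\kf_{\sigma_g}K}(V\ot{}^xV').$$
Here $g=g_i\,{}^xg_j$ and $K=L_i\cap{}^xL_j$, and for $z\in K$ the element
$\overline z$ acts on $V\ot{}^xV'$ as
$\tau_{g_i,{}^xg_j}(z)\,\overline z\ot\overline z$.
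\end{thm}

\begin{proof}
The module $\widehat V\ot\widehat{V'}$ is the direct sum of the spaces
${}^uV\ot{}^vV'$ over all pairs $(uL_i,vL_j)$. By the coproduct formula,
$p_h$ acts on such a space as the identity if $h={}^ug_i\,{}^vg_j$ and as
zero otherwise, while $\overline z$ maps it onto ${}^{zu}V\ot{}^{zv}V'$.
Each $L$-orbit of pairs thus gives an $\cH$-submodule. The orbits are
represented by $(L_i,xL_j)$ for $x\in D$. This pair has stabilizer $K$,
and the coproduct makes $K$ act on $V\ot{}^xV'$ as stated.
By Lemma \ref{induced}, the submodule for this orbit is
$$\cH\ot_{\cH_K}(V\ot{}^xV')\cong
\cH\ot_{\cH_{L_g}}\bigl(\cH_{L_g}\ot_{\cH_K}(V\ot{}^xV')\bigr).$$
The module in parentheses is $U(x)$, because $p_g$ is central in
$\cH_{L_g}$ and acts as the identity on $V\ot{}^xV'$.
\end{proof}

Choosing the representative $(yL_i,yxL_j)$ instead, with $y$ as in
(\ref{kyW}), expresses each summand in terms of a
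$\kf_{\sigma_{g_k}}L_k$-module. The product in the Grothendieck ring of
$\cH$ then has the form of Theorem \ref{orbit}(ii), with induction in
place of the trace.

\end{document}
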